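\documentstyle[pre,aps]{revtex}
\begin{document}
\title{\bf Weak Field Expansion of a Non-Linear Multi-Baker Map:\\
Convergence, Divergence and Entropy Production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the thermostated multi-baker map of Gilbert, Ferguson and Dorfman to all orders in the field $\alpha$. The series for the SRB measure, the drift, the diffusion coefficient and both Lyapunov exponents converge for $|\alpha|\le1/4$. The map is hyperbolic up to $\alpha=\ln2$, but the series for its invariant density diverges at almost every point as soon as $\alpha>\pi/6$. The cause is a complex orbit of period two, which becomes parabolic at $\alpha=i\pi/6$. We also find the Lyapunov exponents exactly to second order. Contrary to a conjecture, the phase space contraction rate is strictly larger than the thermodynamic entropy production $v^2/D$, even in the macroscopic limit.
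\end{abstract}

\section{Introduction}

Thermostated systems give a setting in which transport coefficients can be related to chaotic dynamics \cite{evmo,cels}. Their stationary states are SRB measures, which are usually calculated by expanding in the driving field. For smooth uniformly hyperbolic systems, Ruelle proved differentiability and gave formulas for the higher orders \cite{rue}. For several analytic families the SRB measure is known to be analytic near a given parameter \cite{bfg,bs,jez}. These results are local, and do not say whether the expansion remains usable for as long as the system is hyperbolic. In the related problem of invariant tori, complex singularities can stop a perturbation series before the torus breaks up \cite{gve}.

Gilbert, Ferguson and Dorfman \cite{gfd} introduced a non-linear multi-baker map on which such questions can be tested. It depends on a field $\alpha$ and is hyperbolic for $|\alpha|<\ln2$. They obtained its SRB measure to first order and its Lyapunov exponents $\lambda_\pm$ to second order, the negative one with a numerical uncertainty of two percent. Within that uncertainty, the contraction rate $\sigma=-(\lambda_++\lambda_-)$ agreed with $v^2/D$, where $v$ is the drift and $D$ the diffusion coefficient. Gilbert and Dorfman later conjectured this equality for a two-parameter extension of the model, and noted that a proof was missing (Ref.~\cite{gd}, Eq.~(38)).

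Here we prove three statements about the map of Ref.~\cite{gfd}.

(i) The expansion of the SRB measure converges for $|\alpha|\le1/4$, with explicit coefficients and error bounds. So do those of $v$, $D$ and $\lambda_\pm$. The invariant density is meromorphic for $|\alpha|\le4/9$.

(ii) To leading order, $\sigma-v^2/D$ is an explicit sum of squares, larger than $0.0055\,\alpha^2$. The conjectured equality is therefore false.

(iii) At every point outside a set of zero logarithmic capacity, the invariant density has a singularity at $\alpha=i\pi/6$ which is not a pole. Its series thus diverges for $\pi/6<\alpha<\ln2$, where the map is still uniformly hyperbolic.

After recalling the model, we establish these in Secs.~III, IV and V respectively.

\section{The non-linear multi-baker map}

The field acts on the unit interval by
$\varphi_\alpha(x)=\frac2\pi\arctan(e^{-\alpha}\tan\frac{\pi x}{2})$.
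A particle in cell $n$, with internal coordinates $(x,y)\in[0,1]^2$, jumps by $J={\rm sign}(\varphi_\alpha(x)-1/2)$:
\begin{equation}
M_\alpha(n,x,y)=\Big(n+J,\ 2\varphi_\alpha(x)-\frac{1+J}{2},\ \varphi_\alpha\big(\frac y2+\frac{1+J}{4}\big)\Big).
\end{equation}
We use periodic boundary conditions and drop $n$. Then $B=M_0$ is the baker map.

Put $\xi=\pi(x-1/2)$ and $\eta=\pi(y-1/2)$, both in $I=[-\pi/2,\pi/2]$. We write $\langle\cdot\rangle$ for the uniform average over $I$ or $I^2$. In these coordinates $\varphi_{-\alpha}$ is the flow $\psi_\alpha$ given by
\begin{equation}\label{flow}
\partial_\alpha\psi_\alpha=\cos\psi_\alpha,\qquad
\psi_\alpha'(\xi)=\frac1{C+S\sin\xi},\qquad C=\cosh\alpha,\quad S=\sinh\alpha .
\end{equation}
The map sends $(h_J(\xi),\eta)$ to $(\xi,k_J(\eta))$, where
\begin{equation}
h_\pm(\xi)=\psi_\alpha(\xi/2\pm\pi/4),\qquad k_\pm(\eta)=\psi_{-\alpha}(\eta/2\pm\pi/4).
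\end{equation}
For $|\alpha|<\ln2$ the $\xi$-dynamics is expanding. It has a unique invariant density $\rho_\alpha$, determined by
\begin{equation}\label{PF}
\rho_\alpha=L_\alpha\rho_\alpha,\qquad\langle\rho_\alpha\rangle=1,\qquad
L_\alpha f=\sum_\pm h_\pm'\,f\circ h_\pm .
\end{equation}
The SRB measure $\mu_\alpha$ is the limit of the images of $\rho_\alpha\,d\xi\,d\eta/\pi^2$ under iteration. The drift is $v=\langle J\rho_\alpha\rangle$, with $J={\rm sign}(\xi-\psi_\alpha(0))$, and
\begin{equation}\label{lyap}
\lambda_+=\ln2-\mu_\alpha\big(\ln(C-S\sin\xi)\big),\qquad
\lambda_-=-\ln2+\mu_\alpha\big(\ln(C+S\sin\eta)\big).
\end{equation}
The reflection $(\xi,\eta)\to(-\xi,-\eta)$ reverses the field. Hence $v$ is odd in $\alpha$, while $\lambda_\pm$ and $D$ are even.

\section{Hyperbolic regime}

We let $\alpha$ and $\xi$ be complex and, following Ruelle \cite{rue76}, let $L_\alpha$ act on holomorphic functions. Let $V\supset I$ be a bounded simply connected domain. Suppose that, for $\alpha$ in a connected neighborhood of $0$, the $h_\pm$ are holomorphic, have bounded derivatives, and map $V$ into a compact subset of $V$. Then $L_\alpha$ is a holomorphic family of compact operators on the bounded holomorphic functions on $V$. It preserves $\langle f\rangle$, because $h_\pm(\pm\pi/2)=\pm\pi/2$ and $h_+(-\pi/2)=h_-(\pi/2)$.

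On $I$, $L_0^jf$ is a Riemann sum tending to $\langle f\rangle$. So $1-L_0$ is injective, and hence invertible, on functions of zero mean. By the analytic Fredholm theorem,
\begin{equation}\label{fred}
\rho_\alpha=1+(1-L_\alpha)^{-1}(L_\alpha1-1)
\end{equation}
is meromorphic in $\alpha$ throughout that neighborhood.

As a first choice of $V$, take the convex set $U_d$ of points at distance less than $d$ from $I$. Let $a$ be within $d/2$ of $I$, and follow the flow (\ref{flow}) along the ray from $0$ to $\alpha$. Both $|\cos z|$ and $|\sin z|$ are at most $\cosh{\rm Im}\,z$. Comparison with $\dot Y=\cosh Y$, $Y(0)=d/2$, therefore gives
\begin{equation}\label{comp}
|\psi_\alpha(a)-a|<\frac d2,\qquad|\psi_\alpha'(a)|<e^{d/2},\qquad
{\rm whenever}\quad|\alpha|<\int_{d/2}^d\frac{dY}{\cosh Y}.
\end{equation}
For these $\alpha$, the maps $h_\pm$ and $k_\pm$ send $\overline{U}_d$ into $U_d$. For $d=1.6$ the integral is $\arctan\sinh1.6-\arctan\sinh0.8>0.446$. Thus $\rho_\alpha$ is meromorphic for $|\alpha|\le4/9$.

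We next exclude poles for $|\alpha|\le1/4$. Take $d=0.55$ and write $U=U_{0.55}$. Since $1/\cosh Y\ge1-Y^2/2$, the integral in (\ref{comp}) exceeds $0.2507$. Let $N(f)=\sup_U|f'|$. If $\langle f\rangle=0$, then
\begin{equation}
|f(z)|\le N(f)\,m(z),\qquad m(z)=\langle|z-\xi|\rangle\le(|z|^2+\pi^2/12)^{1/2}.
\end{equation}
With $a_\pm=\xi/2\pm\pi/4$ and $e_\pm=C+S\sin a_\pm$, we have
\begin{equation}\label{der}
(L_\alpha f)'=\sum_\pm\frac{f'(h_\pm)-S\cos a_\pm\,f(h_\pm)}{4e_\pm^2}.
\end{equation}
Two estimates control this expression.

First, $a_\pm$ lies within $0.275$ of a real point $a_\pm^0$ with $\pm\sin a_\pm^0\ge0$. For one of the two signs, ${\rm Re}(\tanh\alpha\,\sin a_\pm^0)\ge0$. Using $|C|\ge\cos\frac14$ and $|\tanh\alpha|\le\tan\frac14$, we get for that sign
$$|e_\pm|\ge\cos{\textstyle\frac14}\,\big(1-\tan{\textstyle\frac14}\cdot0.275\cosh0.275\big)>0.8982 .$$
For the other sign we use (\ref{comp}). Altogether,
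\begin{equation}\label{est1}
|e_+|^{-2}+|e_-|^{-2}<1.24+e^{0.55}<2.974 .
\end{equation}

Second, let $a=a_\pm$, $h=h_\pm$ and $u=({\rm Re}\,a)^2$. If $u\le\pi^2/4$, then $|{\rm Im}\,a|\le0.275$, so that
$$|\cos a|^2=\cos^2{\rm Re}\,a+\sinh^2{\rm Im}\,a\le e^{-u}+0.078 .$$
Also $|h|^2\le(|a|+0.275)^2\le\frac32|a|^2+3(0.275)^2$, which gives $m(h)^2\le\frac32u+1.163$. The maximum of $e^{-u}(\frac32u+1.163)$ is below $1.199$, and $0.078(\frac32u+1.163)<0.38$. Hence
\begin{equation}\label{est2}
|\cos a|\,m(h)<1.257 .
\end{equation}
If $u>\pi^2/4$, then $a$ is within $0.275$ of an end of $I$. The product is then at most $(\pi/2+0.55)\sinh0.275<0.6$, and (\ref{est2}) again holds.

Since $|S|<0.2527$, Eqs.~(\ref{der})--(\ref{est2}) give
\begin{equation}\label{gap}
N(L_\alpha f)\le0.98\,N(f)\qquad{\rm for}\quad\langle f\rangle=0,\quad|\alpha|\le1/4 .
\end{equation}
Equation (\ref{der}) also gives $N(L_\alpha1)<0.2$. The Neumann series for (\ref{fred}) thus converges uniformly, with $N(\rho_\alpha)\le10$. All the estimates persist on a slightly larger disk. By Cauchy's inequality,
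\begin{equation}\label{series}
\rho_\alpha=1+\sum_{n\ge1}\alpha^n\rho^{(n)}\quad(|\alpha|\le1/4),\qquad
\sup_I|\rho^{(n)}|\le16\cdot4^n .
\end{equation}

The coefficients follow from $L_\alpha=L_0e^{\alpha X}$, where $Xf=(f\cos\xi)'$. With $\rho^{(0)}=1$,
\begin{equation}\label{rec}
\rho^{(n)}=\sum_{j\ge1}L_0^j\sum_{l=1}^n\frac{X^l}{l!}\rho^{(n-l)} .
\end{equation}
The sum over $j$ converges geometrically, as $L_0$ halves $N$ and the range of $X$ has zero mean. Every term is elementary. Indeed $X$ shifts frequencies by $\pm1$ and, with $\theta_l=\pi/2^{l+1}$,
$$L_0^je^{i\kappa\xi}=e^{i\kappa\xi/2^j}\prod_{l=1}^j\cos\kappa\theta_l .$$
For example, $\rho^{(1)}=-\sum_{j\ge1}\sin(\xi/2^j)/(2^j\sin\theta_j)$.

We now turn to the full measure, which is singular along $\eta$. Let $A(\xi,\eta)$ be holomorphic near $\overline U\times\overline U$. It may also depend holomorphically on $\alpha$. For ${\bf J}=(J_1,\dots,J_n)$, put $h_{\bf J}=h_{J_1}\circ\cdots\circ h_{J_n}$ and $k_{\bf J}=k_{J_n}\circ\cdots\circ k_{J_1}$. Then
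\begin{equation}
A_n(\alpha)=\langle\rho_\alpha\,A\circ M_\alpha^n\rangle
=\sum_{\bf J}\big\langle h_{\bf J}'(\xi)\,\rho_\alpha(h_{\bf J}\xi)\,A(\xi,k_{\bf J}\eta)\big\rangle ,
\end{equation}
and the last expression is holomorphic in $\alpha$.

Inserting (\ref{PF}) turns $A_n$ into the sum for $A_{n+1}$, except that the innermost map $k_\pm$ is missing. The bounds leading to (\ref{est1}) give $|h_+'|+|h_-'|<1.22$ and $|k_\pm'|<0.66$ on $U$. Therefore
$$|A_{n+1}-A_n|\le{\rm const}\,(1.22\times0.66)^n\le{\rm const}\,(0.81)^n ,$$
and $\mu_\alpha(A)=\lim A_n$ is holomorphic for $|\alpha|\le1/4$. This covers the exponents (\ref{lyap}), since $|\tanh\alpha\,\sin\xi|<0.3$ on $U$.

The drift is a difference of two integrals of $\rho_\alpha$, with endpoint $\psi_\alpha(0)\in U$, so it is holomorphic too. The diffusion coefficient is given by the Green--Kubo sum
$$2D=1-v^2+2\sum_{j\ge0}\langle JL_\alpha^j\chi\rangle,\qquad
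\chi=h_+'\,\rho_\alpha\circ h_+-h_-'\,\rho_\alpha\circ h_--v\rho_\alpha .$$
As $\langle\chi\rangle=0$, it converges uniformly by (\ref{gap}). In particular $D=1/2+O(\alpha^2)$. This proves (i).

The Lyapunov exponents can now be found to second order. The image of the uniform measure under $M_\alpha$ has density $1-\alpha(\sin\eta+\sin\xi\circ B^{-1})+o(\alpha)$ in $L^1$. Telescoping over the $n$ iterations, for $A$ independent of $\alpha$, we get
$$A_n'(0)=\langle\rho^{(1)}A\circ B^n\rangle-\sum_{j=0}^{n-1}\big\langle(\sin\eta+\sin\xi\circ B^{-1})\,A\circ B^j\big\rangle .$$
The first term tends to zero because $B$ is mixing. Since $A_n$ converges uniformly for complex $\alpha$, the limit is the derivative of $\mu_\alpha(A)$. This is the usual response formula \cite{evmo,rue}.

For $j\ge0$, the functions $\sin\eta$ and $\sin\xi\circ B^j$ are independent. Moreover $\sin\xi$ and $\sin\eta$ have the same autocorrelations. Thus $\mu_\alpha(\sin\xi)$ and $\mu_\alpha(\sin\eta)$ have derivatives $-\Gamma$ and $-(\frac12+\Gamma+\Lambda)$ at $\alpha=0$, where
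$$\Gamma=\sum_{j\ge1}\langle\sin\xi\ \sin\xi\circ B^j\rangle=\frac2\pi\sum_{j\ge1}\frac{\cot\theta_j}{4^j-1},\qquad
\Lambda=\sum_{j\ge1}\langle\sin\xi\ \sin\eta\circ B^j\rangle .$$
Expanding $\ln(C\pm S\sin\xi)=\pm\alpha\sin\xi+\frac12\alpha^2\cos^2\xi+O(\alpha^3)$ in (\ref{lyap}) gives
\begin{equation}\label{l2}
\lambda_+=\ln2-({\textstyle\frac14}+\Gamma)\alpha^2+O(\alpha^4),\qquad
\lambda_-=-\ln2-({\textstyle\frac14}+\Gamma+\Lambda)\alpha^2+O(\alpha^4).
\end{equation}

To evaluate $\Lambda$, we expand in Walsh functions. At zero field the jumps $J_k$, $k\in{\bf Z}$, are independent fair signs, shifted by $B$, and
$$\xi=\sum_{k\ge1}\theta_kJ_k,\qquad\eta=\sum_{k\ge1}\theta_kJ_{1-k}.$$
Put $t_k=\tan\theta_k$. Taking the imaginary part of $\prod_k(\cos\theta_k+iJ_k\sin\theta_k)$, and using $\prod_k\cos\theta_k=2/\pi$, we find
\begin{equation}\label{walsh}
\sin\xi=\frac2\pi\sum_{Z}(-1)^{(|Z|-1)/2}\prod_{k\in Z}t_kJ_k .
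\end{equation}
The sum runs over the sets $Z\subset\{1,2,\dots\}$ of odd size, and converges absolutely. The same formula gives $\sin\eta$ when $J_k$ is replaced by $J_{1-k}$.

Call a class $\Pi$ of such sets under translation a {\em pattern}. Let $\overline\Pi$ be its mirror image, and let
$$T_\Pi=\sum_{Z\in\Pi}\ \prod_{k\in Z}t_k>0 .$$
Products of the $J_k$ over distinct sets are orthonormal. Summing the correlations over all time shifts therefore gives
\begin{equation}\label{GL}
\frac12+2\Gamma=\frac4{\pi^2}\sum_\Pi T_\Pi^2,\qquad
\Lambda=\frac4{\pi^2}\sum_\Pi T_\Pi T_{\overline\Pi}.
\end{equation}
These series converge rapidly. Summed by hand, they give $0.66615$ and $1.9980$ for the two coefficients in (\ref{l2}). Ref.~\cite{gfd} found $0.6661513$ and $1.9937\pm0.04$.

\section{Macroscopic limit}

To first order the drift has two contributions. The displacement of the boundary $\psi_\alpha(0)$ gives $-2\alpha/\pi=-2\alpha t_1/\pi$. By (\ref{rec}) and (\ref{walsh}), the density gives $\alpha\langle J_1\rho^{(1)}\rangle=-(2\alpha/\pi)\sum_{k\ge2}t_k$. Hence
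\begin{equation}\label{drift}
v=-\frac{2\alpha}{\pi}T_\bullet+O(\alpha^3),\qquad T_\bullet=\sum_{k\ge1}\tan\frac{\pi}{2^{k+1}},
\end{equation}
where $\bullet$ is the pattern with one site. On the other hand, Eqs.~(\ref{l2}) and (\ref{GL}) combine into
\begin{equation}
\sigma=\frac{2\alpha^2}{\pi^2}\sum_\Pi(T_\Pi+T_{\overline\Pi})^2+O(\alpha^4).
\end{equation}
The term $\Pi=\bullet$ is $8\alpha^2T_\bullet^2/\pi^2$, which is exactly the leading term of $v^2/D$. Therefore
\begin{equation}\label{excess}
\sigma-\frac{v^2}{D}=\frac{2\alpha^2}{\pi^2}\sum_{|\Pi|\ge3}(T_\Pi+T_{\overline\Pi})^2+O(\alpha^4).
\end{equation}
This holds whether $D$ is taken at zero field or at the field $\alpha$. The pattern of three consecutive sites alone contributes more than $8\alpha^2(t_1t_2t_3)^2/\pi^2>0.0055\,\alpha^2$. This proves (ii).

In the macroscopic limit of Ref.~\cite{gfd}, the cell size $\Delta x$ and the time step $\Delta t$ tend to zero with the physical drift and diffusion coefficient held fixed. Then $\alpha\to0$. The quantities $v$, $D$ and $\sigma$ acquire the factors $\Delta x/\Delta t$, $\Delta x^2/\Delta t$ and $1/\Delta t$, which cancel in $\sigma D/v^2$. The discrepancy thus survives:
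\begin{equation}
\frac{\sigma D}{v^2}\longrightarrow\sum_\Pi\Big(\frac{T_\Pi+T_{\overline\Pi}}{2T_\bullet}\Big)^2
\simeq\frac{2.6642}{2.6550}\simeq1.0035 .
\end{equation}
The excess is about a quarter of the uncertainty quoted in Ref.~\cite{gfd}, which explains the agreement reported there.

\section{Imaginary fields}

We now continue the density along the imaginary $\alpha$-axis, and show that the continuation is singular at $\alpha_c=i\pi/6$. The idea is as follows. The orbit of period two imposes an identity on the cumulative density. If there were no singularity, this identity would pass to a second, complex orbit, which merges with the first at $\alpha_c$. But it fails on the second orbit when the field is small.

Introduce $\zeta$ and $w$ by
$$\zeta=e^{i\xi}=i\tanh(w/2),$$
with $w$ defined modulo $2\pi i$. The interval $I$ becomes the line ${\rm Im}\,w=-\pi/2$. The flow (\ref{flow}) becomes $w\to w+\alpha$, which is a M\"obius map $\Psi_\alpha$ of the $\zeta$-sphere. The two forward branches are $g_\pm(\zeta)=\mp i\Psi_{-\alpha}(\zeta)^2$. Since $\cosh w=(1-\zeta^2)/(1+\zeta^2)$, they take the form
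\begin{equation}\label{fw}
g_\pm:\ w\longmapsto\pm\ln\cosh(w-\alpha).
\end{equation}

\subsection{The orbit of period two}

For $0<s\le\pi/2$, define $\beta\in[0,\pi/6]$, $q$ and $r$ by
\begin{equation}\label{orb}
\sin\beta={\textstyle\frac12}\sin2s,\qquad q=s-\beta,\qquad e^{2r}=2\cos\beta-\cos2s .
\end{equation}
These imply $(e^{2r}+1)\cos s=2\cos q$ and $(e^{2r}-1)\sin s=2\sin q$. Hence $q,r>0$ and
\begin{equation}\label{cyc}
\cosh(r+is)=e^{-r+iq}.
\end{equation}
By (\ref{fw}), the points $w_\pm=\pm r-iq$ satisfy $g_\pm(w_\pm)=w_\mp$ at the field $\alpha=i\beta$. At $s=\pi/2$ this is the orbit $x=2/3,\,1/3$ of the doubling map.

The parameters $s$ and $\pi/2-s$ give two orbits at the same field. They merge at $s=\pi/4$, where $\beta=\pi/6$. Their values of $e^{2r}$ have product $3$. Thus $e^{2r}\le\sqrt3$ for $s\le\pi/4$, and $e^{2r}\ge\sqrt3$ for $s\ge\pi/4$.

\subsection{Continuation of the density}

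Fix $0<s_0\le\pi/4$, and let $\gamma,q_0,r_0$ be the corresponding values of $\beta,q,r$. By (\ref{cyc}), $\tan q_0=\tanh r_0\tan s_0$. Since $\tanh r_0\le2-\sqrt3$, we have $q_0\le\pi/12$. Consider the set
\begin{equation}
K_\gamma=\big\{w:\ |{\rm Im}\,w|\le q_0,\quad\tanh|{\rm Re}\,w|\,\tan(\gamma+|{\rm Im}\,w|)\le\tan q_0\big\}.
\end{equation}
On it $|{\rm Re}\,w|\le R$, where
$$\tanh R=\frac{\tan q_0}{\tan\gamma}=\frac{\cos\gamma}{\cos^2s_0}\tanh r_0\le2\tanh r_0 .$$
With $t=\tanh r_0\le2-\sqrt3$, we have $4t^2<2t/(1+t)=1-e^{-2r_0}$. Consequently
\begin{equation}\label{width}
\cosh R<e^{r_0}.
\end{equation}

We claim that, for $\alpha=i\beta$ with $0\le\beta<\gamma$, both maps (\ref{fw}) send $K_\gamma$ into its interior. For $b\ge0$ and $0\le c\le\pi/4$, write $\ln\cosh(b+ic)=-P(b,c)+iQ(b,c)$, so that
$$P=-{\textstyle\frac12}\ln(\cosh^2b-\sin^2c),\qquad\tan Q=\tanh b\,\tan c .$$
Let $w\in K_\gamma$, $b=|{\rm Re}\,w|$ and $c=|{\rm Im}\,w-\beta|$. Then $c<\gamma+|{\rm Im}\,w|\le s_0$, and so $Q<q_0$. It remains to show that
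\begin{equation}\label{goal}
\tanh|P|\,\tan(\gamma+Q)<\tan q_0 .
\end{equation}
If $P\le0$, then $|P|\le\ln\cosh R<r_0$, and (\ref{goal}) follows.

If $P>0$, choose $\tilde b\le b$ with $Q(\tilde b,s_0)=Q(b,c)$. Then $\tilde b<r_0$ and $P(b,c)<P(\tilde b,s_0)$. It suffices to show that
$$F(b)=\tanh P(b,s_0)\,\tan\big(\gamma+Q(b,s_0)\big)$$
is non-decreasing on $[0,r_0]$, because $F(r_0)=\tan q_0$. Differentiation gives
$$\frac{F'}{F}=\frac{2}{\cosh2b+\cos2s_0}\left[\frac{\sin2s_0}{\sin2(\gamma+Q)}-\frac{\sinh2b}{\sinh2P}\right].$$
On this interval $\gamma+Q\le s_0\le\pi/4$ and $P\ge r_0\ge b$. The first fraction in the bracket is thus at least $1$, and the second at most $1$. The claim is proved.

Let $\widehat K_\gamma$ be the image of $K_\gamma\cup(K_\gamma+i\pi)$ in the $\zeta$-sphere. The maps (\ref{fw}) commute with $w\to w+i\pi$. They therefore send $\widehat K_\gamma$ into its interior, for all $\alpha$ in a thin neighborhood of the segment $i[0,\gamma)$.

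The set $K_\gamma$ is a star-shaped neighborhood of $0$. So the complement of $\widehat K_\gamma$ is an annulus, which contains the unit circle and separates $0$ from $\infty$. Its lift
$$\Omega_\gamma=\{\xi:\ e^{i\xi}\notin\widehat K_\gamma\}$$
is simply connected, contains the real axis, and lies in a horizontal strip. For the same reason, any two of the $\Omega_\gamma$ have connected intersection.

For $\xi\in\Omega_\gamma$, the point $\Psi_\alpha(e^{i(\xi/2\pm\pi/4)})$ is a $g_\pm$-preimage of $e^{i\xi}$. It therefore stays in a compact part of the annulus. Its logarithm, fixed by continuity from $\alpha=0$, extends $h_\pm$ to a map of $\Omega_\gamma$ into itself. The function $h_\pm(\xi)-\xi/2$ has period $4\pi$, and it is bounded together with its derivative.

Let $V_H$ be the component of $\Omega_\gamma\cap\{|{\rm Re}\,\xi|<H\}$ that contains $I$. For large $H$, the $h_\pm$ map $V_H$ into a compact subset of itself, so (\ref{fred}) applies. The $V_H$ exhaust $\Omega_\gamma$. Thus $\rho_\alpha(\xi)$ is holomorphic for $\xi\in\Omega_\gamma$, and meromorphic for $\alpha$ near $i[0,\gamma)$. By the identity theorem, its poles do not depend on $H$, and the continuations obtained from different $\gamma$ agree.

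The cumulative density $G_\alpha(\xi)=-\pi/2+\int_{-\pi/2}^\xi\rho_\alpha$ has the same properties. Integrating (\ref{PF}) gives
\begin{equation}\label{FE}
G_\alpha=G_\alpha\circ h_++G_\alpha\circ h_--c_\alpha,\qquad c_\alpha=G_\alpha(\psi_\alpha(0)).
\end{equation}
For $\alpha=i\beta$, the point $\psi_\alpha(0)$ has $w=i(\beta-\pi/2)$. It therefore lies in $\Omega_{\pi/6}$ for all $0\le\beta\le\pi/6$.

\subsection{An identity that cannot be continued}

Let $\zeta_\pm(s)$ be the points of the orbit (\ref{orb}), and define $z_\pm(s)$ by
\begin{equation}\label{zpm}
e^{iz_\pm}=\Psi_{i\beta}\big(\pm i\,\Psi_{-i\beta}(\zeta_\mp)\big),\qquad z_\pm(\pi/2)=\pm\pi/3 .
\end{equation}
For $s$ near $\pi/2$, the orbit consists of points $\xi_\pm$ near $\pm\pi/6$, with $h_\pm(\xi_\mp)=\xi_\pm$. Then $z_\pm=h_\pm(\xi_\pm)$ are its two other preimages.

Multiplying $\zeta$ by $\pm i$ inverts $\cosh w$. By (\ref{cyc}), the $w$-coordinate of $z_\pm$ therefore satisfies $|\cosh(w-i\beta)|=e^{r(s)}$. On $\widehat K_\gamma$, by contrast, $|\cosh(w-i\beta)|\le\cosh R<e^{r_0}$. It follows that $z_\pm(s)$ lies in $\Omega_{\pi/6}$ for $s\ge\pi/4$. For $s<\pi/4$ it lies in $\Omega_\gamma$, with $\gamma>\beta(s)$, provided $s_0$ is slightly larger than $s$.

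Hence $z_\pm(s)$ is real analytic on $(0,\pi/2]$, and
\begin{equation}
\Theta(s)=G_{i\beta}(z_+)+G_{i\beta}(z_-)-2c_{i\beta}
\end{equation}
is meromorphic near each point of this interval, except possibly $\pi/4$. For $s$ near $\pi/2$, we add the two equations (\ref{FE}) evaluated at $\xi_+$ and $\xi_-$. The values $G_{i\beta}(\xi_\pm)$ cancel, and we obtain
\begin{equation}\label{zero}
\Theta(s)=0\qquad\mbox{for $s$ near $\pi/2$}.
\end{equation}

Now let $s\to0$. Then $\beta\sim s$, $r=O(s^2)$ and $q=O(s^3)$. Equation (\ref{zpm}) gives $e^{iz_\pm}=(-1\pm i)s/2+O(s^2)$. Thus ${\rm Im}\,z_\pm=\ln(1/s)+O(1)$, while ${\rm Re}\,z_\pm$ stays bounded.

Take $s_0=2s$, so that $K_\gamma$ has diameter $O(s^2)$. For small $s$, the domain $\Omega_\gamma$ then contains a strip $|{\rm Im}\,\xi|\le\ln(1/s)+{\rm const}$ which includes $z_\pm$. On this strip $\cos(\xi/2\pm\pi/4)=O(s^{-1/2})$. The flow (\ref{flow}) thus gives
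$$h_\pm(\xi)=\xi/2\pm\pi/4+O(\sqrt s),$$
and the strip is mapped into itself.

Let $z=z_\pm$, and let $n$ be the least integer with $|z|/2^n\le1/4$. Then $2^n=O(\ln(1/s))$. The errors above add geometrically, so each of the $2^n$ points $h_{\bf J}(z)$ is within $O(\sqrt s)$ of its zero-field value. In particular, all of them lie in $U$. The zero-field values sum to $z$. By Sec.~III, $G_{i\beta}(\xi)=\xi+O(s)$ on $U$, and $c_{i\beta}=O(s)$. Iterating (\ref{FE}), we find
$$G_{i\beta}(z)=\sum_{\bf J}G_{i\beta}(h_{\bf J}z)-(2^n-1)c_{i\beta}=z+O\big(\sqrt s\,\ln(1/s)\big).$$
Therefore ${\rm Im}\,\Theta(s)=2\ln(1/s)+O(1)$. Comparing with (\ref{zero}), we conclude that {\em $\Theta$ has no meromorphic continuation through $s=\pi/4$}.

\subsection{Return to the real interval}

The singularity just found involves complex values of $\xi$. To transfer it to real $\xi$, we use the cross theorem of Siciak and Zahariuta, in the following form (Ref.~\cite{jp}, Theorem~1.1).

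Let $V_1,V_2$ be bounded plane domains, and let $E_j\subset V_j$ be locally regular sets. Let $\omega_j$ be the relative extremal function of $E_j$ in $V_j$. This is the upper regularization of the supremum of all subharmonic functions on $V_j$ that are $\le1$ everywhere and $\le0$ on $E_j$. Suppose $f$ is defined on $(E_1\times V_2)\cup(V_1\times E_2)$, and is holomorphic on every slice $\{\xi\}\times V_2$ with $\xi\in E_1$ and every slice $V_1\times\{\alpha\}$ with $\alpha\in E_2$. Then $f$ extends holomorphically to the open set $\{\omega_1(\xi)+\omega_2(\alpha)<1\}$.

We also need three standard facts from potential theory \cite{ran}. A countable union of polar sets (sets of zero capacity) is polar. A non-polar set $E_1$ becomes locally regular after removal of a polar set, and then $\omega_1<1$ throughout $V_1$. Finally, a segment is not thin at any of its points, including its ends. It is therefore locally regular, and its extremal function also vanishes at any endpoint lying inside the domain.

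Suppose that $\alpha\mapsto\rho_\alpha(\xi)$ continues meromorphically through $\alpha_c$, for all $\xi$ in a non-polar subset of $I$. Then there are an integer $p$, a disk $V_2$ centered at $\alpha_c$, and a locally regular non-polar set $E_1\subset I$, such that
$$f(\xi,\alpha)=(\alpha-\alpha_c)^p\rho_\alpha(\xi)$$
is holomorphic on $V_2$ for every $\xi\in E_1$. Let $E_2$ be the open vertical radius of $V_2$ below $\alpha_c$. Let $V_1=V_H\subset\Omega_{\pi/6}$, with $H$ so large that it contains $z_\pm(\pi/4)$ and $\psi_{\alpha_c}(0)$.

There are no poles on $E_2$. Indeed, the leading coefficient of such a pole would be holomorphic in $\xi$ and would vanish on $E_1$. So the cross theorem applies. As $\omega_2(\alpha_c)=0$ and $\omega_1<1$, it extends $f$ to a neighborhood of $V_1\times\{\alpha_c\}$.

Integrating in $\xi$, we see that $(\alpha-\alpha_c)^pG_\alpha(\xi)$ is holomorphic at $\alpha=\alpha_c$ near each of the three points that enter $\Theta$. Then $\Theta$ is meromorphic at $s=\pi/4$, which is a contradiction.

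Hence, for every $\xi\in I$ outside a polar set, $\rho_\alpha(\xi)$ has a singularity at $i\pi/6$ that is not a pole. This proves (iii). Together with (\ref{series}), it gives for these $\xi$
\begin{equation}\label{main}
\frac14\le\Big(\limsup_{n\to\infty}|\rho^{(n)}(\xi)|^{1/n}\Big)^{-1}\le\frac\pi6<\ln2 .
\end{equation}
A polar set has Hausdorff dimension zero, so this holds almost everywhere. The same proof, with $G_\alpha$ in place of $\rho_\alpha$, gives the same conclusion for the SRB measure of the rectangles $[0,x]\times[0,1]$.

The divergence also affects averages. Suppose that $\sum_n\alpha^n\langle A\rho^{(n)}\rangle$ had a radius of convergence larger than $\pi/6$, for a non-meager set of continuous functions $A(\xi)$. The uniform boundedness principle would give $\langle|\rho^{(n)}|\rangle\le{\rm const}\,R_1^{-n}$ for some $R_1>\pi/6$. The series (\ref{series}) would then converge almost everywhere for $|\alpha|<R_1$, contradicting (\ref{main}). The response series of a generic continuous observable therefore diverges for $\alpha>\pi/6$.

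\section{Conclusions and Discussion}

The first order solution of Ref.~\cite{gfd} is the beginning of a convergent series, whose terms are given by (\ref{rec}). That series does not reach the end of the hyperbolic regime. It is stopped no later than $\pi/6$, where two complex periodic orbits collide, although the real dynamics undergoes no bifurcation until $\ln2$.

The sign of the excess (\ref{excess}) is the one predicted near equilibrium by the thermodynamic uncertainty relation \cite{bar}. Its origin is visible in (\ref{walsh}). In the thermostated Lorentz gas, the local contraction rate is proportional to the current \cite{cels}. In the present model, it also contains products of three or more jumps. These produce entropy, but do not contribute to the drift at first order. Since the model is the zero-rotation member of the family of Ref.~\cite{gd}, the identity conjectured there fails for that family. We have not examined non-zero rotations.

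Two questions remain open. First, we have not determined the exact radius of convergence. At almost every point it lies between $1/4$ and $\pi/6$, and the radius of meromorphy lies between $4/9\simeq0.444$ and $\pi/6\simeq0.524$. We expect both to equal $\pi/6$. Second, our divergence result concerns the SRB measure and generic observables. It does not exclude a cancellation of the singularity in one particular average, such as the drift.

\end{document}
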